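# Validity and breakdown of the Farey rule for subharmonic Shapiro steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative sizes of Shapiro steps are studied analytically in the ac+dc driven overdamped Frenkel–Kontorova model with the asymmetric deformable potential, for any commensurate structure. For weak pinning $K$, we obtain the widths of all steps with denominators up to order $K^{-2/7}$, although these widths are exponentially small, and we bound all remaining steps. A sharp threshold follows. When the average velocity exceeds the ac amplitude, all high-order steps in this range obey the Farey rule, at every nonzero deformation. Below the threshold, for all but countably many amplitudes, the rule fails next to every rational velocity, with a frequency that we compute. For arbitrary $K$, we determine the widths at large ac amplitude. For winding number $1/2$ and deformation $0<r\le0.6$, every subharmonic step then obeys the rule in some amplitude windows and violates it in others, which can happen even while the harmonic steps dominate.

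## I. INTRODUCTION

Charge-density-wave conductors, Josephson junction arrays and driven elastic chains lock to an external ac force at rational values of their average velocity. The resulting Shapiro steps are commonly identified by the Farey rule: between two neighboring steps $p/q$ and $p'/q'$, the widest step is $(p+p')/(q+q')$.

For the Frenkel–Kontorova (FK) model, the evidence for this rule is numerical. Odavić, Mali and Tekić [1] located the steps through the largest Lyapunov exponent, using the deformable potential of Ref. [2]. They found the Farey ordering in the standard regime, where harmonic steps dominate. They also found that it survives among higher-order steps when the half-integer steps are the largest. Sokolović *et al.* [3] later reported that the relative sizes follow the rule only for the sinusoidal potential. We know of no proof of either finding.

Analytical work has mostly concerned a single coordinate. Thorne *et al.* [4] described subharmonic steps through the harmonics of a nonsinusoidal potential and Bessel functions, and Eq. (6) below is the chain version of that approximation. Klimenko and Romaskevich [5] proved Bessel asymptotics at large amplitude for the integer steps of one Josephson junction. Glutsyuk and Rybnikov [6] showed that non-sinusoidal forces admit drives that open all rational steps. For the chain, Hu, Qin and Zheng [7] identified the average velocity with a rotation number.

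These results do not decide the Farey rule, for two reasons. Once the denominator exceeds a multiple of $\ln(1/K)$, the predicted width is smaller than the $O(K^2)$ error of perturbation theory. Moreover, the rule compares one step with infinitely many others. We overcome the first difficulty by continuing the locked solutions to complex phase and time, an idea borrowed from the theory of exponentially small separatrix splitting [8]. For the second, we combine exponentially accurate averaging with Dirichlet approximation, following Neishtadt and Lochak [9].

The model and the two width estimates are given in Sec. II. The Farey rule is examined in Sec. III, and conclusions are drawn in Sec. IV.

## II. MODEL AND METHODS

We consider the chain

$$\dot u_l=u_{l+1}+u_{l-1}-2u_l-V'(u_l)+\bar F+F_{ac}\cos 2\pi\nu_0t, \tag{1}$$

$$V(u)=\frac{K}{(2\pi)^2}\frac{(1-r^2)^2(1-\cos2\pi u)}{(1+r^2+2r\cos\pi u)^2},\qquad 0<r<1. \tag{2}$$

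Changing the sign of $r$ only translates $V$. Expanding the identity

$$V=\frac K{4\pi^2}\Big[1-\operatorname{Re}\Big(\frac{e^{i\pi u}+r}{1+re^{i\pi u}}\Big)^2\Big]$$

gives

$$V'(u)=\frac K{4\pi}\sum_{k\ge1}kb_k\sin\pi ku,\qquad b_k=(1-r^2)(-r)^{k-2}\,[k(1-r^2)-1-r^2].$$

Let the winding number $\omega$ be rational. Write $\omega/2=P/N$ in lowest terms and impose $u_{l+N}=u_l+2P$. With $\tau=2\pi\nu_0t$ and $x_l=N\pi(u_l-l\omega)$, Eq. (1) becomes

$$x_l'=D(\Delta x)_l+B+A\cos\tau-Kf_l(x_l),\qquad l\bmod N. \tag{3}$$

Here $\Delta$ is the discrete Laplacian, $f_l(x)=f(x+2\pi Pl)$, and

$$D=\frac1{2\pi\nu_0},\quad B=\frac{N\bar F}{2\nu_0},\quad A=\frac{NF_{ac}}{2\nu_0}>0,\quad f(x)=\frac{N}{8\pi\nu_0}\sum_{k\ge1}kb_k\sin\frac{kx}N.$$

The function $f$ has period $2\pi N$. Its only singularities are triple poles at $N\pi\pm iL$ modulo $2\pi N$, where $L=N\ln(1/r)$. Its chain average is $\bar f(x)=N^{-1}\sum_lf_l(x)=\sum_{j\ge1}a_j\sin jx$, with

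$$|a_j|=a_*\,j\,|j-j_0|\,e^{-Lj},\qquad a_*=\frac{N^3(1-r^2)^2}{8\pi\nu_0r^2},\qquad j_0=\frac{1+r^2}{N(1-r^2)}. \tag{4}$$

Equation (3) obeys the comparison principle, or no-passing rule [10]. The velocity $\rho=\lim x_l/\tau=N\bar v/2\nu_0$ exists, is the same for all solutions, and is nondecreasing in $B$ [7]. It is at least the velocity of any subsolution and at most that of any supersolution. By comparison, longer rings with the same $\omega$ have the same velocity.

The *step* $n/m$, always in lowest terms, is the interval of $B$ on which $\rho=n/m$. Its length is denoted by $w(n/m)$. For $\omega=1/2$ we have $N=4$, and the labels agree with those of Ref. [1]. Note that $\rho>A$ means $\bar v>F_{ac}$.

Each $n/m$ with $m\ge2$ is the mediant of a unique pair of *parents* $p/q<p'/q'$ with $p'q-pq'=1$. The fractions between the parents are

$$\frac{ip+i'p'}{iq+i'q'},\qquad i,i'\ge1\text{ coprime}. \tag{5}$$

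We say that $n/m$ **obeys the Farey rule** if its step is strictly wider than that of every other fraction (5).

For $\rho=n/m$, put $\psi(\tau)=\rho\tau+A\sin\tau$. The mean pinning force along the free motion is

$$M(\theta)=\frac1{2\pi m}\int_0^{2\pi m}\bar f(\theta+\psi)\,d\tau=\sum_{j\ge1}(-1)^{jn}a_{jm}J_{jn}(jmA)\sin jm\theta. \tag{6}$$

Let $W(n/m)=\operatorname{osc}M$, where $\operatorname{osc}=\max-\min$ over real $\theta$. Define

$$\Phi(\rho)=\begin{cases}L,&0<\rho<A,\\ L+\rho\operatorname{arccosh}(\rho/A)-\sqrt{\rho^2-A^2},&\rho>A.\end{cases}$$

Until Theorem 3, the positive constants $c,C$ may depend on $\omega,r,\nu_0,A$ and a fixed interval $I$. They never depend on $K$ or on the fraction.

**Proposition 1.** *Let $I\subset(0,\infty)\setminus\{A\}$ be a compact interval. If $n/m\in I$ and $Km^{7/2}\le c$, then*

$$|w(n/m)-KW(n/m)|\le CK^2m^5e^{-m\Phi(n/m)}. \tag{7}$$

*Proof.* We seek solutions $x_l=\theta+\psi+h_l(\tau)$ at the force $B=\rho+G$, where $h$ has period $2\pi m$ and $G$ is an unknown constant. They satisfy

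$$h_l'=D(\Delta h)_l+G-Kf_l(\theta+\psi+h_l). \tag{8}$$

*Step 1: solution on a contour.* Let $\gamma$ be the curve $\tau=s-i\eta(s)$, $0\le s\le2\pi m$. The function $\eta$ is $2\pi$-periodic, with Lipschitz constant at most $C$. Put

$$\langle g\rangle=\frac1{2\pi mN}\sum_l\int_\gamma g_l\,d\tau,\qquad \|g\|_1=\sum_l\int_\gamma|g_l||d\tau|.$$

The linear problem $h'-D\Delta h=g-\langle g\rangle$, $\langle h\rangle=0$, has a unique periodic solution, and $\|h\|_\infty\le C\|g\|_1$. Indeed, the uniform mode is a primitive. A mode of $D\Delta$ with eigenvalue $-\Lambda<0$ is given by

$$(1-e^{-2\pi m\Lambda})^{-1}\int_{\tau-2\pi m}^\tau e^{-\Lambda(\tau-\tau')}g(\tau')\,d\tau',$$

and the exponential under the integral has modulus at most 1.

Set $\delta=L/4m$ and

$$S_j=\sum_l\int_\gamma\sup_{|\zeta|\le\delta/2}|f_l^{(j)}(\theta+\psi+\zeta)|\,|d\tau|,\qquad j=0,1.$$

Suppose that $KS_0\le c\delta$ and $KS_1\le c$. By contraction, Eq. (8) has a unique solution with $\langle h\rangle=0$ in the ball $\|h\|_\infty\le\delta/2$. It is holomorphic in $\theta$, and $G=K\langle f(\theta+\psi+h)\rangle$. It satisfies

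$$\|h\|_\infty\le CKS_0\le\delta/4,\qquad |G-K\langle f(\theta+\psi)\rangle|\le CK^2S_0S_1/m. \tag{9}$$

*Step 2: the step is $\rho+G(\mathbb R)$.* Take $\eta=0$ and $|\operatorname{Im}\theta|\le L/2$. Then $S_0,S_1\le Cm$, and Cauchy's estimate gives $|\partial_\theta h|\le CKm\le1$ for real $\theta$.

Each real $\theta$ yields a real solution of velocity $\rho$, so $\rho+G(\mathbb R)$ lies in the step. If $B=\rho+\max G+2\epsilon$ with $\epsilon>0$, replacing $\theta$ by $\theta+\epsilon\tau$ gives a subsolution of velocity $\rho+\epsilon$. The case $B<\rho+\min G$ is symmetric. Hence $w=\operatorname{osc}G$.

Shifts of $\tau$ by $2\pi$ and of $l$ by 1, together with uniqueness, show that $G$ has the periods $2\pi n/m$, $2\pi P$ and $2\pi N$. It therefore has period $2\pi/m$.

*Step 3: choice of contours.* Write

$$Y(s,\eta)=-\operatorname{Im}\psi(s-i\eta)=\rho\eta+A\cos s\sinh\eta.$$

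We construct contours $\eta_\lambda$ and heights $\operatorname{Im}\theta=\beta_\lambda$ for $0\le\lambda\le1$, starting from $\eta_0=\beta_0=0$.

If $\rho<A$, take $\beta_\lambda=0$ and $\eta_\lambda=\lambda\kappa(\rho+A\cos s)$, with a small constant $\kappa$. Then $Y=\lambda\kappa(\rho+A\cos s)^2[1+O(\kappa^2)]$.

If $\rho>A$, let $\cosh\eta_*=\rho/A$ and $\beta_\lambda=Y(\pi,\lambda\eta_*)$. For $0\le\eta\le\eta_*$ we have $\partial_\eta Y\ge A(1+\cos s)$. Let $\eta_\lambda(s)$ be the largest $\eta\in[0,\lambda\eta_*]$ with $Y(s,\eta)\le\beta_\lambda+L/2$. Then

$$Y(s,\eta_\lambda(s))-\beta_\lambda=\min\{L/2,\ A(1+\cos s)\sinh\lambda\eta_*\}.$$

Where the minimum equals $L/2$, we have $\partial_\eta Y\ge L/(2\sinh\eta_*)$. Thus $\eta_\lambda(s)$ is uniformly Lipschitz in $(\lambda,s)$.

In both cases $-L/2\le\operatorname{Im}(\theta+\psi)\le0$ on these contours, so $S_0,S_1\le Cm$. Also $\beta_1=\Phi-L$, and

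$$Y(s,\eta_1(s))\ge\beta_1+c\sigma(s)^2.$$

Here $\sigma(s)$ is the distance from $s$ to the zeros of $\rho+A\cos s$ if $\rho<A$, and to $\pi+2\pi\mathbb Z$ if $\rho>A$.

Now keep the contour $\eta_1$ and raise $\operatorname{Im}\theta$ to $\Phi-\delta$. Throughout this stage,

$$-L/2\le\operatorname{Im}(\theta+\psi)\le L-d(s),\qquad d(s)=\delta+c\sigma(s)^2.$$

Fix $s$, and vary the particle $l$ and the $m$ periods of the drive. The $mN$ resulting arguments of $f$ have real parts equally spaced by $2\pi/m$ modulo $2\pi N$. Since the poles are triple and $d\ge L/4m$, their total contribution to the integrand of $S_j$ is at most

$$C\sum_{k\ge0}(d+k/m)^{-3-j}\le Cm\,d^{-2-j}.$$

Integration over $s\in[0,2\pi]$ gives

$$S_j\le Cm\,\delta^{-3/2-j}\le Cm^{5/2+j}.$$

Step 1 therefore applies along the whole deformation when $Km^{7/2}\le c$.

*Step 4: continuation.* A solution of the analytic equation (8) on one contour extends holomorphically and periodically to a neighborhood of that contour. On nearby contours it still has norm below $\delta/2$, and it has mean zero by Cauchy's theorem. By uniqueness it is the solution of Step 1 there, with the same $G$.

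Consequently $G$ continues analytically to the strip $0\le\operatorname{Im}\theta\le\Phi-\delta$. Likewise, $\langle f(\theta+\psi)\rangle$ is the continuation of $M$.

By (9), $|G-KM|\le CK^2m^5$ on the upper edge of the strip. This difference has period $2\pi/m$ and is real on the real axis. Its Fourier coefficients at $e^{\pm ijm\theta}$, $j\ge1$, are therefore at most $CK^2m^5e^{-jm(\Phi-\delta)}$. Since $m\delta=L/4$, summing over $j$ gives $\operatorname{osc}(G-KM)\le CK^2m^5e^{-m\Phi}$, which proves (7). ∎

The next estimate has no restriction on the denominator.

**Proposition 2.** *For $K\le c$ and every fraction $n/m$,*

$$w(n/m)\le CK\exp\big[-c\min(m,K^{-1/2})\big]. \tag{10}$$

*Proof.* Since $|\rho-B|\le K\max|f|$, we may assume $m\ge2$. Let $B$ be the midpoint of the step and $Q=\lfloor\min(m-1,K^{-1/2})\rfloor$. Dirichlet's theorem gives a reduced $p/q$ with $q\le Q$ such that $\mu=B-p/q$ satisfies $|\mu|\le1/(qQ)$. Note that $p/q\ne n/m$.

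We try the form

$$x_l=\varphi+p\tau/q+A\sin\tau+h(y_l,\tau),\qquad y_l=\varphi+p\tau/q+2\pi Pl,\qquad\varphi'=\mu+g(\varphi),$$

where $h$ is a Fourier series in the modes $e^{i(ky/N+j\tau)}$. Equation (3) becomes

$$\mathcal Lh+g=\mathcal N:=-(\mu+g)\partial_yh-Kf(y+A\sin\tau+h). \tag{11}$$

The operator $\mathcal L$ multiplies each mode by

$$i\Big(\frac{kp}{Nq}+j\Big)+4D\sin^2\frac{\pi kP}N.$$

Modes with multiplier zero reduce at $y=y_l$ to $2\pi$-periodic functions of $\varphi$, independent of $l$. We take $g$ to be a sum of such modes. Every other multiplier has modulus at least $c/q$.

We use the Banach algebra norm $\|h\|=\sum|h_{kj}|e^{\xi(|k|+|j|)}$, where $\xi>0$ satisfies $2\xi N+A\sinh2\xi\le L/2$. By Taylor expansion in $h$, the map $h\mapsto f(y+A\sin\tau+h)$ is Lipschitz on $\|h\|\le L/8$, and it is bounded there by a constant $C_1/2$.

Let $\Pi$ be the projection onto $|k|\le\kappa Q$. For $U=\Pi U$, let $g$ be the part of $U$ in $\ker\mathcal L$, and put $h=\mathcal L^{-1}(U-g)$. Then

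$$\|g\|\le\|U\|,\qquad\|h\|\le Cq\|U\|,\qquad\|\partial_yh\|\le C\kappa qQ\|U\|.$$

We have $|\mu|qQ\le1$ and $KqQ\le1$. For small $\kappa$ and $K$, it follows that $\|\mathcal N\|\le C_1K$ on the ball $\|U\|\le C_1K$. The map $U\mapsto\Pi\mathcal N$ is a contraction of this ball, with constant $C(\kappa+K^{1/2})$.

Its fixed point is real and has $|\partial_yh|\le1/2$. It solves (11) up to the error

$$|(1-\Pi)\mathcal N|\le\epsilon:=C_1Ke^{-\xi\kappa Q}.$$

Now let $\varphi'=\mu+g(\varphi)\pm\epsilon$. For either sign, $x$ is a subsolution at the force $B+3\epsilon$ and a supersolution at $B-3\epsilon$. If $w>6\epsilon$, both forces lie in the step. Both scalar equations then have the mean velocity $n/m-p/q\ne0$.

However, a nonzero mean velocity of such an equation is the harmonic mean of its right-hand side, and this increases strictly with the added constant. Hence $w\le6\epsilon$. ∎

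## III. RESULTS

We first make (7) explicit. Put

$$\chi(\rho)=\sqrt{A^2-\rho^2}-\rho\arccos(\rho/A),\qquad \Gamma(\rho)=a_*\sqrt{2/\pi}\,|\rho^2-A^2|^{-1/4}.$$

Debye's formulas [11] state that, uniformly for $\rho=n/m\in I$,

$$J_n(mA)=\frac{e^{-m(\Phi-L)}\,[T+O(1/m)]}{\sqrt{2\pi m}\,|\rho^2-A^2|^{1/4}},\qquad T=\begin{cases}1,&\rho>A,\\2\cos(m\chi-\pi/4),&\rho<A.\end{cases} \tag{12}$$

The terms $j\ge2$ of (6) contribute $O(m^{3/2}e^{-2m\Phi})$. Equations (4) and (7) thus give

$$w(n/m)=K\,\Gamma(\rho)\,m^{3/2}e^{-m\Phi(\rho)}\Big[|T|+O\big(m^{-1}+Km^{7/2}\big)\Big]. \tag{13}$$

Proposition 2 is used in the following form.

(∗) For every $C'$ there is a $C_2>2$ such that, when $Km^{7/2}$ is small enough, all steps with denominator above $C_2m$ have width at most $Ke^{-C'm}$.

The remaining competitors of $n/m$ have denominators at most $C_2m$, and (13) applies to them.

We begin with $\bar v>F_{ac}$, where the free chain always moves forward.

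**Theorem 1.** *Let $\omega$ be rational, $0<r<1$, and let $I\subset(A,\infty)$ be a compact interval. There are $m_*$ and $c>0$ such that every $n/m$ with parents in $I$ and*

$$m_*\le m\le cK^{-2/7}$$

*obeys the Farey rule. If $r$ is small enough, depending only on $N$, $A$ and $I$, one can take $m_*=2$.*

*Proof.* Let $\rho=n/m$, and let $\rho'=n'/m'$ be another fraction (5). Then $m'>m$. The ratio $\rho''=(n'-n)/(m'-m)$ lies in the closed interval between the parents, so $|\rho''-\rho|\le1/m$.

The function $\Phi$ is convex on $I$, since $\Phi'=\operatorname{arccosh}(\rho/A)$. Its tangent at $\rho$ gives

$$m'\Phi(\rho')-m\Phi(\rho)\ge(m'-m)\big[\Phi(\rho)+\Phi'(\rho)(\rho''-\rho)\big]\ge(m'-m)(L-C_3/m), \tag{14}$$

where $C_3=\max_I\Phi'$ does not depend on $r$.

For $m'\le C_2m$, Eqs. (13) and (14) yield

$$\frac{w(\rho')}{w(\rho)}\le\big[1+O(m^{-1}+Km^{7/2})\big]\Big(\frac{m'}m\Big)^{3/2}e^{-(m'-m)(L-C_3/m)}.$$

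Since $(m'/m)^{3/2}\le e^{3(m'-m)/2m}$, this is less than 1 for large $m_*$ and small $c$. For $m'>C_2m$, we apply (∗) with $C'$ so large that $Ke^{-C'm}<w(\rho)$.

For the last assertion, let $r\le1/2$. Then $1/6\le1-j_0/j\le1$ for all $j\ge2$. Also $J_n(x)>0$ for $0<x<n$, so (12) gives two-sided bounds for all orders. The oscillation of $M$ is at least the amplitude of its first harmonic. Hence, for $m\ge2$, the ratio

$$W(n/m)\big/\big(a_*m^{3/2}e^{-m\Phi}\big)$$

lies between two positive constants that depend only on $A$ and $I$.

By (14), $W(\rho')\le W(\rho)/2$ for all competitors once $L$ is large enough. Fix such an $r$. Equation (7) gives $w=KW[1+O(Km^{7/2})]$, and (∗) completes the proof as before. ∎

Deformation alone therefore does not destroy the Farey ordering, and the observation of Ref. [3] does not extend to all parameters.

For $\bar v<F_{ac}$, the free chain reverses direction twice in each period. Fix $p/q\in(0,A)$, and choose $n_0$ and $m_0\ge1$ with $|n_0q-m_0p|=1$. The fractions

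$$\frac{n_k}{m_k}=\frac{n_0+kp}{m_0+kq},\qquad k\ge1,$$

approach $p/q$ from one side, and each has $p/q$ as a parent. Put

$$z=r^{Nq},\qquad\Theta=q\chi(p/q),\qquad H(\vartheta)=\sup_{j\ge1}z^j|\cos(\vartheta+j\Theta)|-|\cos\vartheta|.$$

**Theorem 2.** *Suppose that $\Theta/\pi$ is irrational. Let $K\to0$ and $k_{\max}\to\infty$ with $k_{\max}=o(K^{-2/7})$. The proportion of indices $k\le k_{\max}$ for which $n_k/m_k$ violates the Farey rule tends to*

$$\frac1\pi\operatorname{meas}\{\vartheta\in[0,\pi):H(\vartheta)>0\}\ \ge\ \frac1\pi\arctan\frac{2z|\sin\Theta|}{1-z^2}>0. \tag{15}$$

*The first inequality is an equality if $z\le\sqrt2-1$. The irrationality assumption holds for every $p/q\in(0,A)$ when $A$ lies outside a countable set, and that set contains no algebraic number.*

*Proof.* The quantity $n_k-m_kp/q=\pm1/q$ does not depend on $k$. Taylor expansion of $\chi$ therefore gives

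$$m_k\chi(n_k/m_k)-\pi/4=\vartheta_k+O(1/k),\qquad\vartheta_k=\vartheta_0+k\Theta,$$

with a constant $\vartheta_0$.

By (5), the competitors of $n_k/m_k$ are of two kinds. The first kind is $n_{k+j}/m_{k+j}$ with $j\ge1$. The second kind has denominator at least $2m_k-q$.

Divide all widths by $2K\Gamma(p/q)m_k^{3/2}e^{-Lm_k}$, and let $k\to\infty$ with $Km_k^{7/2}\to0$. By (13) and (∗), the normalized width of $n_{k+j}/m_{k+j}$ is

$$z^j|\cos(\vartheta_k+j\Theta)|+o(1),$$

uniformly in $j\ge0$. The normalized widths of the second kind are uniformly $o(1)$. Thus, for each $\epsilon>0$ and in this limit, the rule fails if $H(\vartheta_k)>\epsilon$ and holds if $H(\vartheta_k)<-\epsilon$.

The function $H$ is continuous and $\pi$-periodic. Its supremum over $j$ is attained. For each $j$, the equation $z^j|\cos(\vartheta+j\Theta)|=|\cos\vartheta|$ has finitely many solutions modulo $\pi$. The zero set of $H$ therefore has measure zero. Equidistribution of $\vartheta_k$ modulo $\pi$ gives the limit in (15).

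The term $j=1$ alone makes $H$ positive on the arc with endpoints $\pi/2-\arg(1\pm ze^{i\Theta})$. This arc has length $\arctan[2z|\sin\Theta|/(1-z^2)]$.

The numbers $t_j=z^j\cos(\vartheta+j\Theta)$ satisfy $t_{j+1}=2z\cos\Theta\,t_j-z^2t_{j-1}$. If $2z+z^2\le1$ and $|t_1|\le|t_0|$, induction gives $|t_j|\le|t_0|$ for all $j$. This proves the equality case.

Finally,

$$\Theta=\sqrt{q^2A^2-p^2}-p\arccos(p/qA)$$

increases strictly with $A$. So each $p/q$ excludes only countably many $A$. If $A$ were algebraic and $\Theta/\pi$ rational, then $\exp\big(i\sqrt{q^2A^2-p^2}\big)$ would be algebraic, contrary to the Hermite–Lindemann theorem. ∎

For $\omega=1/2$ and $r\le0.8$, the equality case covers every $p/q$. Theorems 1 and 2 show that $\bar v=F_{ac}$ is the exact boundary of the high-order Farey ordering at weak pinning.

The simulations of Ref. [1] used $K=4$. To reach such values, we drop the weak-pinning assumption and let the amplitude grow. Define the $2\pi$-periodic function of $A$

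$$W_\infty(n/m)=\operatorname{osc}_\theta\sum_{j\ge1}\frac{a_{jm}}{\sqrt{jm}}\cos\Big(jmA-\frac{jn\pi}2-\frac\pi4\Big)\sin j\theta.$$

**Theorem 3.** *Fix any $K>0$, $\nu_0>0$, $0<r<1$, rational $\omega$, and a bounded interval $I\subset(0,\infty)$. Then*

$$\sup_{n/m\in I}\Big|\sqrt{\pi A/2}\;w(n/m)-KW_\infty(n/m)\Big|\to0\qquad(A\to\infty). \tag{16}$$

*If $\omega=1/2$ and $r\le0.6$, every positive fraction $n/m$ with $m\ge2$ has the following properties.*

*(a) It obeys the Farey rule for all sufficiently large $A$ with $|\cos(mA-n\pi/2-\pi/4)|\ge0.4$.*

*(b) There is an open interval of $A$ modulo $2\pi$ in which, for all sufficiently large $A$, another step between its parents is more than twice as wide.*

*Proof.* Constants may now depend on $K$, but not on $A$. The force $B$ ranges over a bounded interval. Put $\varepsilon=A^{-1}\ln A$.

*Step 1: stroboscopic map.* For $A\ge2$, integers $k\ne0$ and $0\le t\le2\pi$,

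$$\Big|\int_0^tR(\tau)e^{ikA\sin\tau/N}d\tau\Big|\le C\big(A^{-1/2}\|R\|_\infty+\varepsilon\|R'\|_\infty\big). \tag{17}$$

To see this, remove intervals of length $A^{-1/2}$ around the zeros of $\cos\tau$ and integrate by parts on the rest. A similar splitting is used in Ref. [5].

Start from $x(0)=0$, and let $X_j$ be the chain average of $x(2\pi j)$. For $0\le\tau\le2\pi$, write

$$x_l(2\pi j+\tau)=X_j+B\tau+A\sin\tau+h_l(\tau).$$

Then $h_l'=D(\Delta h)_l-Kf_l(x_l)$, and $h(0)$ has zero average. The force $f$ is bounded and $e^{2\pi D\Delta}$ contracts vectors of zero average. Hence $h$ and $h'$ are bounded uniformly in $j$ and $A$.

Apply (17) to each Fourier term of $f$ in Duhamel's formula. This gives $h(\tau)=e^{\tau D\Delta}h(0)+O(A^{-1/2})$. The same contraction then gives $h=O(A^{-1/2})$ uniformly in $j$.

Next apply (17) with $R=e^{ikB\tau/N}(e^{ikh_l/N}-1)$. It shows that dropping $h$ from the integral of the force costs $O(\varepsilon)$. Therefore

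$$X_{j+1}=X_j+2\pi B+A^{-1/2}g_B(X_j)+O(\varepsilon), \tag{18}$$

$$g_B(X)=-KA^{1/2}\int_0^{2\pi}\bar f(X+B\tau+A\sin\tau)\,d\tau.$$

By (17), the $k$th Fourier coefficients of $g_B$ and $\partial_Bg_B$ are at most $Ce^{-L|k|/2}$. In particular $|\rho-B|\le CA^{-1/2}$. Changing the subscript of $g_B$ by $O(A^{-1/2})$ does not affect (18).

*Step 2: a fixed fraction.* Let $|B-n/m|\le CA^{-1/2}$ and $Z_i=X_{im}-2\pi ni$. Iterating (18) $m$ times gives

$$Z_{i+1}=Z_i+2\pi m\,[B-n/m-KM(Z_i)]+O(\varepsilon),$$

with constants that now depend on $m$. If $B-n/m$ lies outside the range of $KM$ by more than $C\varepsilon$, the sequence drifts at a nonzero rate.

Suppose instead that it lies inside this range by more than $C\varepsilon$. The increments and $M'$ are both $O(A^{-1/2})$. So the increment is negative whenever $Z_i$ is within one jump of a global maximum of $M$, and positive within one jump of a global minimum. The sequence can cross no such maximum upward and no such minimum downward, and it stays bounded.

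Hence $w=KW+O(\varepsilon)$. We now use $J_n(x)=\sqrt{2/\pi x}\,[\cos(x-n\pi/2-\pi/4)+o(1)]$ [11] in (6), with the tail of the series controlled by (17). This proves the convergence (16) for each fixed fraction.

*Step 3: large denominators.* Fix $Q$, and let $B_0$ be the midpoint of a step with $m>Q$. Choose a reduced $p/q$ with $q\le Q$ and $\mu=B_0-p/q$ satisfying $|\mu|\le1/(qQ)$. Let $g_k$ be the Fourier coefficients of $g_{B_0}$.

For $|k|\le Q/2$ with $q\nmid k$, we have $|e^{2\pi ikB_0}-1|\ge c/q$. Summing over these $k$, set

$$\varphi_j=X_j-\frac{2\pi jp}q-A^{-1/2}\sum\frac{g_ke^{ikX_j}}{e^{2\pi ikB_0}-1}.$$

This substitution removes those modes from (18). The modes with $|k|>Q/2$ contribute $O(e^{-LQ/4}A^{-1/2})$.

The remaining modes have $q\mid k$ and $|k\mu|\le1/2$. Form from them the function $\tilde g$ with coefficients

$$\tilde g_k=g_k\,\frac{2\pi ik\mu}{e^{2\pi ik\mu}-1},$$

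where the factor is 1 if $\mu=0$. Let $\mathcal T_\pm$ be the time-one maps of

$$\varphi'=2\pi\mu\pm\epsilon+A^{-1/2}\tilde g(\varphi),\qquad \epsilon=Ce^{-LQ/4}A^{-1/2}.$$

Integrating along the unperturbed motion gives

$$\mathcal T_\pm(\varphi)=\varphi+2\pi\mu\pm\epsilon+A^{-1/2}\sum_{q\mid k,\ |k|\le Q/2}g_ke^{ik\varphi}+O(A^{-1}).$$

For $C$ large and $A\ge A_0(Q)$, the number $\epsilon$ exceeds the sum of all the errors. Then $\varphi_{j+1}\ge\mathcal T_+(\varphi_j)$ at $B=B_0+\epsilon$, and $\varphi_{j+1}\le\mathcal T_-(\varphi_j)$ at $B=B_0-\epsilon$.

If both forces were in the step, both scalar flows would have the velocity $2\pi(n/m-p/q)\ne0$. This is impossible, as in Proposition 2. Thus $w\le2\epsilon$ for all $m>Q$. Since $W_\infty\le Cm^{3/2}e^{-Lm}$ and $Q$ is arbitrary, (16) follows.

*Step 4: ordering.* Let $\omega=1/2$, $r\le0.6$ and $\alpha_k=|a_k|/\sqrt k$. Then $j_0\le17/32$, and (4) gives, for $k\ge2$,

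$$\frac{\alpha_{k+1}}{\alpha_k}=r^4\sqrt{1+\frac1k}\,\Big(1+\frac1{k-j_0}\Big)<0.27.$$

Write $T_{n/m}=|\cos(mA-n\pi/2-\pi/4)|$. For $m\ge2$ it follows that

$$\big|\tfrac12W_\infty(n/m)-\alpha_mT_{n/m}\big|\le1.08\,\alpha_{2m}\le0.08\,\alpha_m. \tag{19}$$

If $T_{n/m}\ge0.4$, then $W_\infty(n/m)/2\ge0.32\,\alpha_m$. Every competitor has a larger denominator, and so has $W_\infty/2\le0.30\,\alpha_m$. Together with (16), this proves (a).

For (b), let $p/q$ be a parent and put $n'/m'=(n+p)/(m+q)$. Then $m'<2m$ and $\gcd(m,m')=1$. Choose $A$ with $T_{n/m}=0$.

Shifts of $A$ by multiples of $\pi/m$ preserve this zero, and they move $m'A$ through all multiples of $\pi/m$ modulo $\pi$. One of them therefore gives $T_{n'/m'}\ge\cos(\pi/2m)>0.7$. At that amplitude, (19) yields

$$\tfrac12W_\infty(n'/m')\ge0.62\,\alpha_{m'},\qquad\tfrac12W_\infty(n/m)\le0.30\,\alpha_{m'}.$$

Continuity and periodicity of $W_\infty$, together with (16), prove (b). ∎

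As an example, take $\omega=1/2$, $K=4$, $\nu_0=0.2$ and $r=0.2$, which are values used in Ref. [1]. Let $A=10F_{ac}=11\pi/12+2\pi i$, with $i$ a large integer. Then

$$T_{1/1}=\sqrt3/2,\qquad T_{2/1}=1/2,\qquad T_{4/3}=0,\qquad T_{5/4}=\cos(\pi/12),$$

and $\alpha_2/\alpha_1<0.01$. The harmonic steps 1 and 2 are much wider than the step $3/2$, so the system is in the standard regime. Nevertheless, the widest step between 1 and $3/2$ is not $4/3$, because $5/4$ is wider.

## IV. CONCLUSION

We have given rigorous conditions for the Farey rule in the driven FK model with the deformable potential. At weak pinning, the high-order ordering is decided by whether the chain reverses direction during the drive cycle. It holds for $\bar v>F_{ac}$, and for $\bar v<F_{ac}$ it fails with the frequency (15). At any pinning strength and large amplitude, the widths are given by (16). For $\omega=1/2$ and $0<r\le0.6$, every subharmonic step then both obeys and violates the rule as the amplitude varies. Dominance of the harmonic steps does not guarantee the rule, and higher-order steps are not exempt from its failure.

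Several questions remain open. Theorems 1 and 2 compare a step with competitors of every denominator, but the step itself must have $m\lesssim K^{-2/7}$. We have not decided the rule at all levels for one fixed $K$. The thresholds in $K$ and $A$ have not been evaluated, so we make no claim about $K=4$ at the amplitudes simulated in Ref. [1]. The sinusoidal case $r=0$, where the first-order subharmonic widths vanish, is also not covered.
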